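\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\linear}{\textsf{Linear}}
\newcommand{\cross}{\textsf{Cross}}
\newcommand{\OR}{\textsf{OR}}
\newcommand{\BIS}{\textsf{BIS}}
\newcommand{\First}{\textsf{FindFirst}}
\DeclareMathOperator{\coll}{coll}

\title{A Direct Sum Theorem for Single Element Recovery\\ and the Round Complexity of Graph Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How many queries does a deterministic algorithm need to find a spanning forest of an $n$-vertex graph in $r$ rounds? Assadi, Chakrabarty, and Khanna (ESA 2021) proved that finding one positive coordinate of a vector in $\R^N_{\ge0}$ requires $N^{1/r}-1$ \linear{} queries in some round. Their main open question was whether many instances are proportionally harder than one, which would give a lower bound for spanning forests. We answer it affirmatively, and prove the following.
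\begin{itemize}
\item Solving $m$ instances deterministically in $r$ rounds requires $\Omega(mN^{1/r})$ \linear{} queries in total. The hidden constant is absolute.
\item Finding a spanning forest of a weighted graph deterministically in $r$ rounds requires $\Omega(n^{1+1/r})$ \linear{} queries. The earlier bound of $\Omega(n^{1+1/r}/(r^2\log n))$ applied only to the weaker \OR{} queries.
\item A spanning forest can be found deterministically with $\Ot(n^{1+1/r})$ bipartite independent set queries in $r+O(r^{3/4})$ rounds, down from $35r$.
\end{itemize}
Hence the optimal exponent for $r$ rounds is $1+(1+o(1))/r$ as $r$ grows, for both \linear{} and \OR{} queries.
\end{abstract}

\section{Introduction}

An algorithm that reaches its input through queries has two costs: the number of queries it asks, and the number of times it must wait for answers. We study how these costs trade off for a basic graph problem. The input is an undirected graph $G$ on $n$ known vertices, described by its vector $x_G\in\R_{\ge0}^{\binom n2}$ of edge weights. The edges are the pairs of positive weight. Following Assadi, Chakrabarty, and Khanna~\cite{ACK}, we consider four kinds of queries.
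\begin{itemize}
\item[$-$] A \linear{} query names a real vector $u$ and receives $u\cdot x_G$.
\item[$-$] An \OR{} query names a set of vertex pairs and learns if it contains an edge.
\item[$-$] A \cross{} query names disjoint vertex sets $A,B$ and receives the total weight between them.
\item[$-$] A \BIS{} (bipartite independent set) query learns only if that total is positive.
\end{itemize}
\linear{} queries are the strongest of the four and \BIS{} queries the weakest. An \emph{$r$-round} algorithm asks its queries in $r$ batches, each chosen using the answers to the earlier batches.

\begin{problem}[Graph connectivity]\label{prob:graph}
Find a spanning forest of $G$ using queries.
\end{problem}

With randomness, one round of $\Ot(n)$ \linear{} queries is enough~\cite{AGM}. For deterministic algorithms, \cite{ACK} showed that $\Ot(n^{1+1/r})$ \BIS{} queries suffice in $35r$ rounds, and that $\Omega(n^{1+1/r}/(r^2\log n))$ \OR{} queries are necessary in $r$ rounds. This leaves two questions.
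\begin{quote}
\emph{Does the lower bound survive when the algorithm has \linear{} queries? And is the right exponent $1+1/r$, or $1+c/r$ for some larger constant $c$?}
\end{quote}

\subsubsection*{Parallel Single Element Recovery.}
In \emph{single element recovery} one must find a positive coordinate of a non-zero vector in $\R^N_{\ge0}$. The main theorem of~\cite{ACK} says that a deterministic $r$-round algorithm needs $N^{1/r}-1$ \linear{} queries in some round, which matches $N^{1/r}$-ary search. A spanning forest has an edge at every non-isolated vertex, so finding one solves many such instances at once.

\begin{problem}[Parallel single element recovery]\label{prob:sum}
The input $x\in\R_{\ge0}^{mN}$ consists of $m$ blocks of $N$ coordinates, each block non-zero. Output a positive coordinate in every block. A query may involve all the blocks.
\end{problem}

Separate searches cost $O(rmN^{1/r})$ queries in total. Whether one can save much by mixing the blocks was posed in~\cite{ACK} as the main open question of that work.
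\begin{quote}
\emph{With \linear{} queries, are $m$ instances about $m$ times as hard as one?}
\end{quote}

\subsection{Motivation and Perspective}
\begin{itemize}
\item An algorithm with $r$ rounds of \linear{} queries is an $r$-pass linear sketch, the standard tool for graph streams with deletions. A lower bound for \OR{} queries does not restrict such sketches, which can exploit cancellation.
\item Mixing the blocks does help. With unlimited rounds, Problem~\ref{prob:sum} can be solved with $2m+N$ queries (Remark~\ref{rem:adaptive}), whereas separate binary searches use about $m\log N$. A direct sum theorem has to limit such savings.
\item For fixed $r$, the constant $c$ in $n^{1+c/r}$ changes the cost by a polynomial factor in $n$.
\end{itemize}

\subsection{Our Results}
Our main result is a direct sum theorem for the lower bound of~\cite{ACK}.

\begin{result}\label{res:sum}
Every deterministic $r$-round algorithm for Problem~\ref{prob:sum} makes $\Omega(mN^{1/r})$ \linear{} queries in total. See Theorem~\ref{thm:sum}.
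\end{result}

The bound is optimal up to a constant for each fixed $r$, and up to a factor $O(\min\{r,\log N\})$ in general. Its gain is the factor $m$; for $m=1$ the per-round bound of~\cite{ACK} is sharper. It yields the missing lower bound for graphs.

\begin{result}\label{res:graph}
Every deterministic $r$-round algorithm for Problem~\ref{prob:graph} makes $\Omega(n^{1+1/r})$ queries, in each of the four models. See Theorem~\ref{thm:graph}.
\end{result}

As in~\cite{ACK}, the \linear{} lower bounds concern real-valued inputs. Some such assumption is needed, since one query with large coefficients determines a Boolean vector. For \cross{} queries the bound holds on multigraphs with unbounded integer multiplicities. For \OR{} and \BIS{} queries it holds on simple graphs, and improves on~\cite{ACK} by a factor $r^2\log n$.

Our last result shows that the coefficient of $1/r$ in the exponent is the right one.

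\begin{result}\label{res:alg}
For $r\le\log n$, Problem~\ref{prob:graph} can be solved deterministically with $\Ot(n^{1+1/r})$ \BIS{} queries in $r+O(r^{3/4})$ rounds. See Theorem~\ref{thm:alg}.
\end{result}

The algorithm uses a fixed table, independent of the input, whose existence is shown by the probabilistic method. Table~\ref{tab} restates the bounds for a budget of exactly $r$ rounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|}
\hline
Problem & Queries & Earlier & This paper\\\hline
Parallel recovery & \linear & $N^{1/r}-1$ \cite{ACK} & $\Omega(mN^{1/r})$\\\hline
Connectivity & \linear & $\Omega(n)$ \cite{AL} & $\Omega(n^{1+1/r})$\\\hline
Connectivity & \OR & $\Omega(n^{1+1/r}/(r^2\log n))$ \cite{ACK} & $\Omega(n^{1+1/r})$\\\hline
Connectivity & \BIS & $\Ot(n^{1+1/\lfloor r/35\rfloor})$ \cite{ACK} & $\Ot(n^{1+1/r+O(r^{-5/4})})$\\\hline
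\end{tabular}
\caption{\emph{Total number of queries for deterministic $r$-round algorithms.}}\label{tab}
\end{table}

\subsection{Technical Overview}

\paragraph{Overview of Result~\ref{res:sum}.}
The adversary of~\cite{ACK} ensures that every small set of coordinates could still be zero. By Carath\'eodory's theorem, a round of $k$ queries shrinks the permitted size by a factor $k+1$. With $m$ blocks we can afford only a factor of about $k/m$. Moreover, $k$ may exceed $N$, so some blocks can be read in full.

Our adversary holds a candidate input $x$, together with a number $\theta_j$ for each coordinate that bounds how well the queries so far isolate it. Initially $\theta_j=1/N$, and the algorithm can safely output $j$ only when $\theta_j>1/2$. Given $k$ new queries and a parameter $\lambda>1$, the adversary changes $x$ in two steps. It first scales down the coordinates that the new queries isolate too well. These have total $\theta$-weight at most $k/(\lambda-1)$. This step spoils the answers already given, so the adversary then repairs them.

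The central lemma says that a loss of weight $\rho$ can be repaired exactly by changing $O(\rho)$ coordinates freely and all others by a constant factor. This count does not depend on the number of queries already answered. To prove it, we choose the repair that minimizes a cost which is concave in the free changes. If there were many free changes, the cost would have a feasible direction of negative curvature.

Thus in each round every $\theta_j$ grows by a factor $O(\lambda)$, apart from $O(k/(\lambda-1))$ exceptions. If $Q$ is the total number of queries and $\lambda$ is a suitable multiple of $Q/m$, some block never contains an exception. Solving that block requires $O(Q/m)^r\ge N/2$.

\paragraph{Overview of Result~\ref{res:graph}.}
As in~\cite{ACK}, the blocks are the neighborhoods of the vertices on one side of a bipartite graph. For \cross{} queries the adversary needs only finitely many rational inputs, and clearing denominators turns them into multigraphs.

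\paragraph{Overview of Result~\ref{res:alg}.}
A search for a neighbor takes about $r$ rounds, so we cannot run two such searches one after the other. We instead start many searches within the first $o(r)$ rounds, on successively contracted graphs, and let them overlap. Each node searches in its own pseudorandom order. If the searches of a small set of nodes all end inside that set, then most of their targets separate from one another after a few rounds. These targets can be identified and contracted long before the searches finish. Repeating this shows that, when the searches do finish, every incomplete component is large. There are then few components, and the rest of the work takes $o(r)$ rounds.

\subsection{Related Works}
The closest work is~\cite{ACK}. Besides the problems, we take from it the plan of an adversary that gives up a few blocks in each round, used there for \OR{} queries, and the component-growing scheme in the last phase of our algorithm. The numbers $\theta_j$ are one-sided $\ell_1$ Lewis weights~\cite{CP,WY}, and our scaling step adapts a theorem of Cohen, Lee, Musco, Musco, Peng, and Sidford~\cite{CLMMPS}. Section~\ref{sec:related} discusses further connections.

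\subsection{Notation}
We write $[p]=\{1,\dots,p\}$ and $M=mN$. The function $\log$ has base $2$, and $\Ot$ suppresses factors polynomial in $\log n$. Juxtaposed vectors are multiplied coordinatewise, so $(zu)_j=z_ju_j$, and $zL=\{zu:u\in L\}$ for a subspace $L\subseteq\R^M$. Vectors $x,y$ \emph{agree on} $L$ if $u\cdot x=u\cdot y$ for all $u\in L$.

\section{Lower Bound for Parallel Single Element Recovery}

\begin{theorem}\label{thm:sum}
Let $m,r\ge1$ and $N\ge2$. If a deterministic $r$-round algorithm solves Problem~\ref{prob:sum} with at most $Q$ \linear{} queries on every input, then $Q\ge mN^{1/r}/544$.
\end{theorem}

\subsection{Warmup: A Bound for Any Number of Rounds}
We first show how an output coordinate can be erased when the queries do not isolate it well.

\begin{lemma}\label{lem:warm}
Under the hypotheses of Theorem~\ref{thm:sum}, $Q\ge m/2$.
\end{lemma}
\begin{proof}
Run the algorithm on the all-ones vector $\mathbf 1$, and let $P$ be the orthogonal projection onto the span of its queries. The trace of $P$ is at most $Q$. If $Q<m/2$, one of the $m$ output coordinates $j$ has $\tau:=P_{jj}<1/2$. Let $e_j$ be the $j$th unit vector and put
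\[
y=\mathbf 1-(I-P)e_j/(1-\tau).
\]
This vector gives the same answers as $\mathbf 1$, and $y_j=0$. Since $\sum_{l\ne j}P_{lj}^2=\tau(1-\tau)$, every other coordinate is at least $1-\sqrt{\tau/(1-\tau)}>0$. So $y$ is a legal input on which the algorithm errs.
\end{proof}

\subsection{The General $r$-round Lower Bound}
For a stronger bound the adversary must change its input between rounds. We begin with the invariant it keeps.

\begin{definition}
A \emph{state} is a pair $(z,\theta)\in\R^M_{\ge0}\times\R^M_{>0}$. It \emph{represents} the vector $z\theta$. It is \emph{flat} for a subspace $L$ if
\begin{equation}\label{eq:flat}
f_j^2\le\sum_l\theta_lf_l^2\qquad\text{for all } f\in zL \text{ and } j\in[M].
\end{equation}
\end{definition}
Flatness is preserved by increasing entries of $\theta$, and by multiplying $z$ by a positive scalar.

We will use leverage scores to work with this condition. Given a subspace $F\subseteq\R^M$ and $c\in\R^M_{>0}$, take a basis $f^1,\dots,f^d$ of $F$ that is orthonormal for the inner product $\sum_jc_jf_jg_j$. We call the vectors $v_j=(f^1_j,\dots,f^d_j)\in\R^d$ a \emph{frame} of $(F,c)$. They satisfy
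\begin{equation}\label{eq:frame}
\sum_jc_jv_jv_j^\top=I,
\end{equation}
and two vectors $y,y'$ agree on $F$ exactly when $\sum_jy_jv_j=\sum_jy'_jv_j$. The \emph{leverage score} of $j$ is
\[
\tau_j(F,c)=c_j\|v_j\|^2=\max\Big\{c_jf_j^2: f\in F,\ \sum_lc_lf_l^2\le1\Big\}.
\]
The scores are continuous in $c$, and by~\eqref{eq:frame} they sum to $\dim F$. The last expression shows that $\tau_j$ does not decrease if $F$ is enlarged, or if some $c_l$ with $l\ne j$ is decreased. For $F=zL$ and $c=\theta$, flatness says that $\tau_j(F,\theta)\le\theta_j$ for all $j$, or equivalently that $\|v_j\|\le1$ for all $j$.

\begin{lemma}\label{lem:erase}
If $(z,\theta)$ is flat for $L$ and $\theta_j\le1/2$, then some $x'\ge0$ with $x'_j=0$ agrees with $z\theta$ on $L$.
\end{lemma}
\begin{proof}
Take a frame of $(zL,\theta)$, let $\alpha=\theta_j/(1-\theta_j\|v_j\|^2)\in(0,1]$, and put
\[
y_l=\theta_l\,(1+\alpha\, v_j\cdot v_l)-\alpha\,(e_j)_l .
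\]
Then $y_j=0$, and $y\ge0$ because $|v_j\cdot v_l|\le1$. By~\eqref{eq:frame}, $\sum_ly_lv_l=\sum_l\theta_lv_l$. So $y$ agrees with $\theta$ on $zL$, and $x'=zy$ is as required.
\end{proof}

The next theorem is the adversary's move in one round.

\begin{theorem}[State Update Theorem]\label{thm:update}
Let $(z,\theta)$ be flat for $L$, let $L'\supseteq L$ have dimension at most $\dim L+k$, and let $\lambda>1$. There is a state $(z',\theta')$, flat for $L'$, such that
\begin{enumerate}
\item[(a)] $z'\theta'$ agrees with $z\theta$ on $L$, and
\item[(b)] $\theta'_j\le3\lambda\theta_j$ for all but at most $65k/(\lambda-1)$ coordinates $j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Suppose $Q<mN^{1/r}/544$. By Lemma~\ref{lem:warm} we may assume $Q\ge m/2$. Set $\lambda=1+66Q/m$. Then $4\lambda\le272Q/m<N^{1/r}/2$, so
\begin{equation}\label{eq:lambda}
(4\lambda)^r/N\le1/2 .
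\end{equation}
(The factor $4$ in place of $3$ leaves room for a rounding step in Section~\ref{sec:graph}.)

Let $L_0$ be spanned by the indicator vectors of the $m$ blocks. The adversary starts with $z^0=\mathbf 1$ and $\theta^0=\mathbf 1/N$, representing $x^0=\mathbf 1/N$. This state is flat for $L_0$: if $f$ equals $\alpha_i$ on block $i$, the right side of~\eqref{eq:flat} is $\sum_i\alpha_i^2$.

In round $i$ the algorithm asks $k_i$ queries. Let $L_i$ be the span of these and $L_{i-1}$. The adversary applies Theorem~\ref{thm:update} to get a state $(z^i,\theta^i)$ that is flat for $L_i$, and answers according to $x^i=z^i\theta^i$. By (a), $x^i$ is consistent with all earlier answers, and each of its blocks sums to $1$. So the interaction so far is the run of the algorithm on the legal input $x^i$. In particular $\sum_ik_i\le Q$.

At most $65Q/(\lambda-1)<m$ coordinates are ever exceptions in (b). Hence one of the $m$ output coordinates $j$ is never an exception, and $\theta^r_j\le1/2$ by~\eqref{eq:lambda}. Lemma~\ref{lem:erase} gives $x'\ge0$ with $x'_j=0$ that agrees with $x^r$ on $L_r$. Its blocks sum to $1$ and it produces the same answers. The algorithm therefore outputs $j$ on $x'$, which is an error.
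\end{proof}

\subsubsection{Proof of the State Update Theorem}
Put $F=zL$ and $F'=zL'$. Then $F\subseteq F'$, $\dim F'\le\dim F+k$, and $\tau_j(F,\theta)\le\theta_j$ for all $j$.

The first lemma scales coordinates down to make room for the new queries. It is a variant of~\cite[Theorem 2]{CLMMPS} in which we pay only for the increase in dimension.

\begin{lemma}[Scaling]\label{lem:scale}
There is $w\in[0,1]^M$ with $\sum_j\theta_j(1-w_j)\le k/(\lambda-1)$ such that
\begin{equation}\label{eq:scaled}
(w_jf_j)^2\le\sum_l\lambda\theta_l(w_lf_l)^2\qquad\text{for all } f\in F' \text{ and } j\in[M].
\end{equation}
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1)$ and write $\tau'_j(w)=\tau_j(F',\theta w^2)$. Consider the vectors $w\in[\eps,1]^M$ such that each $j$ satisfies $w_j=\eps$ or $\tau'_j(w)\le\lambda\theta_j$. They form a compact set containing $\eps\mathbf 1$. Choose one that maximizes $\sum_jw_j$, and let $S=\{j:w_j<1\}$.

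If $j\in S$, then $\tau'_j(w)\ge\lambda\theta_j$. Otherwise we could increase $w_j$ slightly, since doing so increases no other score. Thus $\tau'_j(w)\ge\tau_j(F,\theta)+(\lambda-1)\theta_j$ for $j\in S$. If $j\notin S$, monotonicity gives $\tau'_j(w)\ge\tau_j(F,\theta)$. Summing over all $j$,
\[
\dim F'\ge\dim F+(\lambda-1)\sum_{j\in S}\theta_j .
\]
Hence $\sum_j\theta_j(1-w_j)\le k/(\lambda-1)$.

Inequality~\eqref{eq:scaled} holds at every $j$ with $\tau'_j(w)\le\lambda\theta_j$. At any other $j$, its left side is $\eps^2f_j^2$. So any limit point of these vectors $w$ as $\eps\to0$ has both required properties.
\end{proof}

The second lemma restores the old answers.

\begin{lemma}[Repair]\label{lem:repair}
Let $w\in[0,1]^M$ and $\rho=\sum_j\theta_j(1-w_j)$. There is a vector $y$ that agrees with $\theta$ on $F$, such that $y_j\ge\frac12w_j\theta_j$ for all $j$, and $y_j\le\frac32w_j\theta_j$ for all but at most $65\rho$ coordinates $j$.
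\end{lemma}
\begin{proof}
Let $(v_j)$ be a frame of $(F,\theta)$, so $\|v_j\|\le1$. Write $\nu=w\theta$ and $\mu=\theta-\nu$. Call a pair $(a,h)\in\R_{\ge0}^M\times[-\frac12,\frac12]^M$ \emph{feasible} if
\[
\sum_j(a_j+\nu_jh_j)\,v_j=\sum_j\mu_jv_j .
\]
For a feasible pair, the vector with entries $y_j=\nu_j(1+h_j)+a_j$ agrees with $\theta$ on $F$. It therefore suffices to find a feasible pair in which $a$ has at most $65\rho$ non-zero entries.

Let $\phi(\xi)=\frac1{10}\ln(1+20\xi)$. Choose a feasible pair minimizing
\[
\Phi(a,h)=\sum_j\phi(a_j)+\sum_j\nu_jh_j^2 .
\]
The pair $(\mu,0)$ is feasible and the sublevel sets of $\Phi$ are compact, so the minimum exists. Since $\phi(\xi)\le2\xi$, the minimum is at most $2\rho$. This has two consequences:
\begin{itemize}
\item at most $2\rho/\phi(1/20)\le29\rho$ coordinates have $a_j>1/20$;
\item the set $B=\{j:|h_j|=1/2\}$ satisfies $\sum_{j\in B}\nu_j\le8\rho$.
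\end{itemize}
It remains to show that $J=\{j:0<a_j\le1/20\}$ has at most $36\rho$ elements. Suppose $|J|>36\rho$. We will construct a feasible line through $(a,h)$ along which $\Phi$ has negative second derivative.

Let $\Gamma=\sum_{j\notin B}\nu_jv_jv_j^\top$. By~\eqref{eq:frame},
\[
I-\Gamma=\sum_j\mu_jv_jv_j^\top+\sum_{j\in B}\nu_jv_jv_j^\top
\]
is positive semidefinite with trace at most $9\rho$. So the span $U$ of the eigenvectors of $\Gamma$ with eigenvalue below $1/2$ has dimension at most $18\rho$. Consequently
\[
Z=\Big\{c\in\R^J:\ \sum_{j\in J}c_jv_j\perp U\Big\}
\]
has dimension greater than $|J|/2$. The positive semidefinite form $c\mapsto\|\sum_{j\in J}c_jv_j\|^2$ has trace at most $|J|$. Averaging over an orthonormal basis of $Z$, we find a unit vector $c\in Z$ for which $b=\sum_{j\in J}c_jv_j$ satisfies $\|b\|^2\le2$. Extend $c$ by zeros outside $J$.

Since $b\perp U$, there is $g\perp U$ with $\Gamma g=b$, and $g^\top\Gamma g\le2\|b\|^2\le4$. Put $\eta_j=-g\cdot v_j$ for $j\notin B$, and $\eta_j=0$ for $j\in B$. Then
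\[
\sum_j\nu_j\eta_jv_j=-b\qquad\text{and}\qquad\sum_j\nu_j\eta_j^2=g^\top\Gamma g\le4 .
\]
So $(a+\eps c,\,h+\eps\eta)$ is feasible for all sufficiently small $\eps$ of either sign. For $j\in J$ we have $\phi''(a_j)=-40/(1+20a_j)^2\le-10$. The second derivative of $\Phi$ along this line at $\eps=0$ is therefore
\[
\sum_{j\in J}\phi''(a_j)c_j^2+2\sum_j\nu_j\eta_j^2\le-10+8<0 .
\]
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:update}]
Take $w$ from Lemma~\ref{lem:scale}, and then $y$ from Lemma~\ref{lem:repair}. Define
\[
(z'_j,\theta'_j)=\begin{cases}
\big(w_jz_j/(2\lambda),\ 2\lambda y_j/w_j\big)&\text{if } w_j>0,\\
\big(z_jy_j/\theta_j,\ \theta_j\big)&\text{if } w_j=0 \text{ and } y_j=0,\\
\big(z_jy_j,\ 1\big)&\text{if } w_j=0 \text{ and } y_j>0.
\end{cases}
\]
Then $z'\theta'=zy$. As $y$ agrees with $\theta$ on $zL$, this gives (a). Whenever $y_j\le\frac32w_j\theta_j$, we are in one of the first two cases and $\theta'_j\le3\lambda\theta_j$. This gives (b).

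To check flatness, let $u\in L'$. In the second case $z'_j=0$, and in the third $\theta'_j=1$, so~\eqref{eq:flat} is immediate at those coordinates. Every coordinate $l$ in the first case has $\theta'_l\ge\lambda\theta_l$. For $j$ in the first case, applying~\eqref{eq:scaled} to $f=zu/(2\lambda)$ thus gives
\[
(z'_ju_j)^2\le\sum_{l:\,w_l>0}\lambda\theta_l(z'_lu_l)^2\le\sum_l\theta'_l(z'_lu_l)^2 . \qedhere
\]
\end{proof}

\begin{remark}\label{rem:adaptive}
Separate searches use about $rm(N^{1/r}-1)\ge m\ln N$ queries. This is not a lower bound for all $r$, even up to a constant. To see why, process the positions $p=1,\dots,N$ in turn, and let $\xi_i$ be the $p$th entry of block $i$, for the blocks not yet solved. Ask for the moments $\sum_i i^q\xi_i$, $q=0,1,\dots$, until for some $s$ the first $2s+1$ of them match those of an $s$-sparse vector $\xi'\ge0$. Then $\sum_i\xi_i\prod_{l:\,\xi'_l>0}(i-l)^2=0$, so $\xi$ vanishes wherever $\xi'$ does, and a Vandermonde system gives $\xi=\xi'$. A position that solves $s$ blocks costs at most $2s+1$ queries, so the total is at most $2m+N$.
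\end{remark}

\section{Lower Bounds for Graph Connectivity}\label{sec:graph}

\begin{theorem}\label{thm:graph}
Let $n\ge3$ and $r\ge1$. A deterministic $r$-round spanning forest algorithm makes at least $n^{1+1/r}/3264$ queries on some input, in each of these settings:
\begin{enumerate}
\item[(i)] \linear{} queries, on graphs with non-negative real weights;
\item[(ii)] \OR{} or \BIS{} queries, on simple graphs;
\item[(iii)] \cross{} queries, on multigraphs with arbitrary non-negative integer multiplicities.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $m=\lfloor n/2\rfloor$ and $N=\lceil n/2\rceil$, so that $mN^{1/r}\ge n^{1+1/r}/6$. View an input to Problem~\ref{prob:sum} as a bipartite graph in which block $i$ lists the weights at the $i$th left vertex. A spanning forest contains an edge at every left vertex. Theorem~\ref{thm:sum} now gives (i).

An algorithm as in (ii) can be run on the support of a weighted graph, using one \linear{} query for each of its own queries. So (ii) follows from (i).

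For (iii), it suffices to prove Theorem~\ref{thm:sum} for $0/1$ queries and integer inputs. We first make the adversary rational. Suppose $x^{i-1}$ is rational, and Theorem~\ref{thm:update} returns the state $(z,\theta)$ representing $x$. The vectors that agree with $x^{i-1}$ on $L_{i-1}$ and vanish wherever $x$ does form a rational affine space containing $x$. This space contains a rational $\tilde x$ with $\frac78x\le\tilde x\le\frac98x$. Put $\tilde\theta_j=\frac87\theta_j\tilde x_j/x_j$ if $x_j>0$, and $\tilde\theta_j=\theta_j$ otherwise. Then $\theta\le\tilde\theta\le\frac97\theta$, so $(\frac78z,\tilde\theta)$ is flat for $L_i$, and it represents $\tilde x$. The adversary uses this state instead. Outside the exceptions, the growth per round is at most $\frac{27}{7}\lambda<4\lambda$, as~\eqref{eq:lambda} allows.

The final vector $x'$ need only lie in a non-empty rational polyhedron, so it too can be chosen rational. The vectors in Lemma~\ref{lem:warm} are already rational.

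Now fix $m,N,r$ and $Q<mN^{1/r}/544$, and fix the adversary's choices as functions of the queries and outputs it sees. There are finitely many sequences of $0/1$ queries and outputs. So the adversary uses a finite set $X$ of rational inputs, which does not depend on the algorithm, and no $r$-round algorithm with $Q$ such queries is correct on all of $X$. Multiplying by a common denominator gives a set of integer inputs with the same property.
\end{proof}

\section{Deterministic Algorithm for Graph Connectivity}

\begin{theorem}\label{thm:alg}
For every integer $1\le r\le\log n$, there is a deterministic algorithm that finds a spanning forest in $r+O(r^{3/4})$ rounds with $\Ot(n^{1+1/r})$ \BIS{} queries in total.
\end{theorem}

We may assume $r\ge16$, by using the value $16$ for smaller $r$. Set
\begin{gather*}
K=\lceil r^{1/4}\rceil,\qquad \ell=r+\lceil r/K\rceil,\qquad t=\lceil n^{1/\ell}\rceil,\qquad T=t^K,\\
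\sigma=\lceil t^{1/K}\rceil,\qquad\beta=\lceil\log n\rceil+3,\qquad s=(4\beta+2)\sigma .
\end{gather*}
Then $2K\le\ell$, $\sigma\le t$, $s$ is even, and
\begin{equation}\label{eq:budget}
\sigma t\le2t^{1+1/K}\le8n^{1/r}.
\end{equation}

\subsection{Simple Subroutines}
We work with families of disjoint vertex sets, called \emph{nodes}. Two nodes are \emph{neighbors}, and form a \emph{pseudo-edge}, if an edge of $G$ joins them. One \BIS{} query tests whether a node has a neighbor in a given set of other nodes. We need two known tools.

\begin{lemma}[Group testing; see \cite{PR,ACK}]\label{lem:gt}
Given a node $u$, a set $S$ of other nodes, and $d\ge1$, one round of $O(d^2\log n)$ queries finds all neighbors of $u$ in $S$ if there are at most $d$, and otherwise reports that there are more.
\end{lemma}

\begin{lemma}[\cite{ACK}]\label{lem:edge}
Given a pseudo-edge $(A,B)$ with $|A|,|B|\le b^j$, an edge between $A$ and $B$ can be found in $2j$ rounds of at most $b$ queries each.
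\end{lemma}
\begin{proof}
Use $b$-ary search to find a vertex of $B$ adjacent to $A$, and again to find a neighbor of that vertex in $A$.
\end{proof}

Our main subroutine follows several branches of such a search at once.

\begin{lemma}\label{lem:first}
Suppose the nodes have distinct labels in $[b]^j$. The procedure $\First(u,q)$ below takes $j$ rounds of at most $qb$ queries each. It returns the first $q$ neighbors of $u$ in lexicographic order, or all neighbors if there are fewer.
\end{lemma}
\begin{proof}
Call a string \emph{occupied} if it is a prefix of the label of a neighbor of $u$. Start with a list containing the empty string. In each round, test all one-letter extensions of the listed strings, and keep the first $q$ occupied ones. By induction, after round $i$ the list holds the first $q$ occupied strings of length $i$, or all of them if there are fewer.
\end{proof}

Each node will use its own labels. Given injections $\pi_1,\dots,\pi_n:[n]\to[t]^\ell$ and a set $D\subseteq[n]$, let $\coll_u(D)$ be $|D|$ minus the number of distinct prefixes of length $2K$ among the strings $\pi_u(v)$, $v\in D$.

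\begin{lemma}\label{lem:labels}
The injections can be chosen so that $\sum_{u\in D}\coll_u(D)\le\beta|D|$ for every $D\subseteq[n]$ with $|D|\le T$.
\end{lemma}
\begin{proof}
Choose them independently and uniformly. Fix $D$ of size $d$, where $1\le d\le T$, and reveal the $d^2$ labels $\pi_u(v)$, $u,v\in D$, one at a time. The sum $Y=\sum_{u\in D}\coll_u(D)$ counts the labels that repeat a prefix already seen for the same $u$.

Those prefixes cover at most a $d/t^{2K}\le1/d$ fraction of all strings. Excluding the labels already used only lowers this fraction. So each label is a repeat with conditional probability at most $1/d$, and $\mathbb E[2^Y]\le(1+1/d)^{d^2}\le e^d$. By Markov's inequality, $Y>\beta d$ with probability at most $(e/(8n))^d$. The sum of these probabilities over all $D$ is at most $\sum_{d\ge1}(e/8)^d<1$.
\end{proof}

\subsection{The Connectivity Algorithm}
Fix labels as in Lemma~\ref{lem:labels}. The algorithm has three phases.

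\paragraph{Search Phase.}
There are $K^2$ epochs of $2K+1$ rounds each. Epoch $i$ works with a partition $\Pi_i$ of the vertices into nodes of size less than $T$, numbered $1,\dots,|\Pi_i|$. The partition $\Pi_1$ consists of singletons. All nodes $u\in\Pi_i$ do the following in parallel.
\begin{enumerate}
\item In the first round, apply Lemma~\ref{lem:gt} with $d=s$ to the set of all other nodes.
\item Also in the first round, start $\First(u,s)$ with the labels $\pi_u$. This search runs on $\Pi_i$ for its full $\ell$ rounds, concurrently with later epochs.
\item After $2K$ rounds the search holds at most $s$ prefixes. In the last round of the epoch, for each such prefix, apply Lemma~\ref{lem:gt} with $d=1$ to the other nodes whose labels begin with it.
\end{enumerate}
Call the pseudo-edges found in Steps 1 and 3 \emph{early}. To form $\Pi_{i+1}$, take the finest partition in which $A\cup B$ lies within one class for every early pseudo-edge $(A,B)$ found so far. Then break each class of size at least $T$ into singletons. Keeping the nodes small makes the next phase short.

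\paragraph{Edge Recovery Phase.}
Once all searches have ended, apply Lemma~\ref{lem:edge} with $b=t$ and $j=K$ to all pseudo-edges found in Steps 1--3, in parallel. Let $H$ be the spanning subgraph of $G$ formed by the resulting edges. By induction on $i$, each node of $\Pi_i$ lies within a component of $H$.

\begin{lemma}\label{lem:large}
Every component of $H$ with fewer than $T$ vertices is a component of $G$.
\end{lemma}
\begin{proof}
Suppose $D$ is a counterexample. Let $D_i$ be the set of nodes of $\Pi_i$ inside $D$, and let $d_i=|D_i|$. We show that $d_{i+1}\le d_i/\sigma$ for every epoch $i$. This gives the contradiction $1\le d_{K^2+1}<T/\sigma^{K^2}\le1$.

Every class formed from early pseudo-edges lies within a component of $H$, so no class meeting $D$ is ever broken up. Thus each $C\in D_{i+1}$ is a union of nodes of $D_i$, and no early pseudo-edge of epoch $i$ leaves it. Some edge of $G$ does leave $C$, since $D$ is a proper subset of a component of $G$. Let $u\in D_i$ be the node inside $C$ at such an edge. Step 1 did not find all neighbors of $u$, so $u$ has more than $s$ of them. Its search therefore returns exactly $s$ neighbors, and these lie in $D_i$ by the definition of $H$.

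We count how many of these $s$ neighbors Step 3 misses. All their prefixes are examined in that step, so a neighbor is missed only if it shares its prefix with another neighbor. At most $2\coll_u(D_i)$ returned neighbors share a prefix with another returned neighbor. A returned neighbor that shares its prefix only with unreturned ones must be the last one returned. So at most $2\coll_u(D_i)+1$ are missed.

If $\coll_u(D_i)<s/4$, then, as $s$ is even, at most $s/2$ are missed. In that case $C$ contains at least $s/2$ nodes of $D_i$, and there are at most $2d_i/s$ such sets $C$. Otherwise $C$ contains a node $u$ with $\coll_u(D_i)\ge s/4$. By Lemma~\ref{lem:labels} there are at most $4\beta d_i/s$ such nodes. Hence $d_{i+1}\le(4\beta+2)d_i/s=d_i/\sigma$.
\end{proof}

\paragraph{Clean-up Phase.}
We finish with the component-growing scheme of~\cite{ACK}, which is fast now that the incomplete components are large. The invariant is that every component of $H$ with fewer than $g$ vertices is a component of $G$. By Lemma~\ref{lem:large} it holds for $g=T$.

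While $g\le n$, take as nodes the at most $n/g$ components of $H$ with at least $g$ vertices. Let $b=\lceil\sqrt g\rceil$ and $j=\lceil\log_bn\rceil\le3\log n/\log g$. Run $\First(u,b)$ from every node, with arbitrary distinct labels in $[b]^j$. Turn the pseudo-edges found into edges by Lemma~\ref{lem:edge}, add these to $H$, and replace $g$ by $g^{3/2}$. The iteration takes $3j$ rounds, each with at most $b^2n/g\le4n$ queries.

The invariant is preserved. Indeed, a new component made of nodes and having fewer than $g^{3/2}$ vertices contains fewer than $b$ nodes. Each of them found fewer than $b$ neighbors, and hence found all its neighbors. When $g>n$, the graphs $H$ and $G$ have the same components, and we output a spanning forest of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
It remains to count rounds and queries. In the clean-up phase $\log g$ grows geometrically, so that phase takes at most $27\log n/\log T\le27\ell/K$ rounds. The total number of rounds is at most
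\[
K^2(2K+1)+\ell+2K+27\ell/K=r+O(r^{3/4}).
\]
For one node in one epoch, Steps 1--3 and the later edge recovery use $O(s^2\log n+\ell st)$ queries. Since $K,\ell,\beta=O(\log n)$ and $\sigma\le t$, this is $\Ot(\sigma t)$, which is $\Ot(n^{1/r})$ by~\eqref{eq:budget}. There are at most $n$ nodes in each of the $K^2$ epochs, and the clean-up phase adds $\Ot(n)$ queries.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Connectivity with Global Queries.}
Auza and Lee~\cite{AL} proved that zero-error algorithms need $\Omega(n)$ \linear{} queries to decide connectivity, with no limit on rounds. They also use a version of Problem~\ref{prob:sum} as an algorithmic primitive. Liao and Chakrabarty~\cite{LC} matched their bound with a randomized spanning forest algorithm using cut queries. Kenneth-Mordoch and Krauthgamer~\cite{KK} give randomized round-query trade-offs for minimum cuts. Our lower bound is for finding a forest, and we make no claim about the decision problem.

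\paragraph{Element Recovery for Boolean Vectors.}
Chakrabarti and Stoeckl~\cite{CS} study a single Boolean instance. They obtain tight trade-offs for linear queries modulo a fixed integer, and a nearly tight two-round bound for bounded integer coefficients. Our adversary uses weights of very different sizes. It therefore does not settle their many-round conjecture for integer coefficients, nor the complexity of \cross{} queries on simple graphs.

\paragraph{Leverage Scores and Discrepancy.}
Reweighting and Lewis weights are standard tools in row sampling~\cite{CLMMPS,CP,WY}. Removing coordinates of high leverage also appears in adaptive attacks on a fixed linear sketch~\cite{GLWYZ}. In our setting the sketch grows from round to round and old answers must be kept exactly, which is the purpose of Lemma~\ref{lem:repair}. One step in its proof, discarding a small subspace and then finding a good direction by a trace bound, is borrowed from algorithmic discrepancy theory~\cite{LRR,PV}.

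\end{document}
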